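\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sing}{\mathrm{Sing}}

\title{Double spaces with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a double cover of $\PP^{n}$ branched over a hypersurface $F$
of degree $2n$ whose singular locus has codimension at least $4$ in
$\PP^{n}$. We prove that $X$ is birationally super-rigid, and hence
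non-rational, if $F$ satisfies one inequality for divisorial valuations.
The inequality allows degenerate singularities of any dimension up to
$n-4$, including ones that are far from log canonical. For example, it
allows multiplicity $2c-4$ along a subvariety of codimension $c$. Under
the same hypothesis, every fibration of $X$ into varieties of Kodaira
dimension zero is a linear projection. If the singular points of $F$ are
ordinary, then $X$ is birationally super-rigid if and only if their
multiplicities are at most $2n-3$.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

A non-rational Fano variety can become rational when it acquires
singularities, and it is natural to ask how singular it has to be for
this to happen. Degeneration methods (see \cite{Ko95}, \cite{Vo15},
\cite{Ho26}) mostly concern very general members of a family. The
intermediate Jacobian and quantum cohomology (see \cite{ClGr72},
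\cite{KKPY}) have to be computed on a resolution. The method of maximal
singularities of \cite{IsMa71} applies to a singular variety directly,
but it has usually needed a separate local inequality for each type of
singular point. In this paper we give one inequality that covers all
singularities of double spaces. We work over $\CC$.

\begin{definition}
\label{definition:super-rigidity}
Let $V$ be a Fano variety of Picard rank one with terminal
$\QQ$-factorial singularities. We call $V$ birationally super-rigid if
every birational map from $V$ to a Mori fiber space is an isomorphism,
and $V$ has no rational fibration over a base of positive dimension whose
general fiber has Kodaira dimension $-\infty$.
\end{definition}

Such a variety is not ruled, so it is not rational.

Let $\pi:X\to\PP^{n}$ be a double cover branched over a hypersurface $F$
of degree $2n$, and put $H=\pi^{*}(\mathcal{O}_{\PP^{n}}(1))$. Then
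$-K_{X}\sim H$ and $H^{n}=2$. We assume throughout that $n\ge 4$.

\begin{remark}
\label{remark:known}
For smooth $F$ the birational super-rigidity of $X$ is proved in
\cite{Pu88}, following the three-dimensional case in \cite{Is80}. One
ordinary singular point is allowed in \cite{Pu97}. Cheltsov \cite{Ch08}
allowed any number of ordinary singular points of multiplicity at most
$2n-4$. The local inequalities of \cite{EcPu14} and \cite{Pu17} apply to
quadratic singularities of large rank and to sufficiently general
complete intersection singularities, and some double spaces with a large
singular locus are treated in \cite{Mu10}. For hypersurfaces and complete
intersections, degenerate singularities are allowed in \cite{dF17} and
\cite{LiZh21} when the singular locus is small. For threefolds, see
\cite{ChPa10}, \cite{KOPP} and \cite{CCO26}.
\end{remark}

A divisorial valuation of $\PP^{n}$ is a positive rational multiple $v$
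of the order of vanishing along a prime divisor over $\PP^{n}$. We write
$A(v)$ for its log discrepancy, which is homogeneous in $v$. Let $Z$ be
the center of $v$, let $c$ be its codimension, and let $\mathfrak{m}$ be
the maximal ideal of the local ring of $\PP^{n}$ at $Z$. For
$1\le j\le c$, let $w_{j}(v)$ be the largest number $\lambda$ such that
the functions $g\in\mathfrak{m}$ with $v(g)\ge\lambda$ span a subspace of
dimension at least $j$ in $\mathfrak{m}/\mathfrak{m}^{2}$. These
subspaces are nested, so there is a regular system of parameters
$x_{1},\ldots,x_{c}$ with $v(x_{j})=w_{j}(v)$ for all $j$. Thus
$$
w_{1}(v)\ge\cdots\ge w_{c}(v)=v(Z)\quad\text{and}\quad
w_{1}(v)+\cdots+w_{c}(v)\le A(v),
$$
where $v(Z)$ is the value of $v$ on the ideal of $Z$. For a monomial
valuation the numbers $w_{j}(v)$ are its weights.

\begin{definition}
\label{definition:admissible}
The hypersurface $F$ is admissible if the following hold.
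\begin{itemize}
\item[(A)] The set $\Sing(F)$ has codimension at least $4$ in $\PP^{n}$.
\item[(B)] If the center of a divisorial valuation $v$ lies in $\Sing(F)$
and has codimension $c$ in $\PP^{n}$, then
$$
v(F)\le A(v)+w_{3}(v)+\cdots+w_{c-2}(v).
$$
\end{itemize}
\end{definition}

The sum in (B) has $c-4$ terms. Our main result is the following.

\begin{theorem}
\label{theorem:main}
If $F$ is admissible, then $X$ is birationally super-rigid. In
particular, $X$ is not rational.
\end{theorem}

\begin{corollary}
\label{corollary:lc}
If $F$ satisfies {\rm (A)} and the pair $(\PP^{n},F)$ is log canonical,
then $X$ is birationally super-rigid.
\end{corollary}

For instance, this applies to the determinant of a $2n\times 2n$ matrix
of general linear forms. Condition (B) also admits singularities whose
log canonical threshold is close to $1/2$, the value at which $X$ ceases
to be log terminal.

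\begin{example}
\label{example:strata}
Let $T\subset\PP^{n}$ be a smooth subvariety of codimension $c\ge 4$ with
$k=\mult_{T}(F)\le 2c-4$. Let $G$ be the exceptional divisor of the blow
up of $T$, and let $\tilde F$ be the proper transform of $F$. Suppose
that $G+\tilde F$ is log canonical near $G$. If the center of $v$ lies in
$T$, then
$$
v(F)\le A(v)+(k-c)v(T)\le A(v)+(c-4)v(T).
$$
Since $w_{j}(v)\ge v(T)$ for $j\le c$, condition (B) holds along $T$.

When $T$ is a point we recover the main theorem of \cite{Ch08}, and the
projectivized tangent cone may be log canonical rather than smooth. If
$T$ is cut out by forms of degree $e$ and $ke\le 2n$, then a general
hypersurface of degree $2n$ and multiplicity $k$ along $T$ is admissible
by Bertini's theorem.
\end{example}

\begin{example}
\label{example:weighted}
Suppose that $F$ has a semi-quasihomogeneous singular point of degree $k$
with respect to weights $a_{1}\ge\cdots\ge a_{n}$. The same computation
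on the weighted blow up shows that (B) holds at this point if
$$
k\le 2(a_{1}+\cdots+a_{n})-a_{1}-a_{2}-a_{n-1}-a_{n}.
$$
For comparison, $X$ is log terminal at this point exactly when
$k<2(a_{1}+\cdots+a_{n})$.
\end{example}

\begin{remark}
\label{remark:necessary}
For many valuations the inequality in (B) is necessary. Let $v$ be
monomial in affine coordinates $x_{1},\ldots,x_{c}$ with integral weights
$w_{1}=w_{2}\ge\cdots\ge w_{c-1}=w_{c}=1$, and suppose that $v(F)$ is
even. Then the inequality says exactly that the pencil $x_{1}:x_{2}$ on
$X$ is canonical at the extensions of $v$. This holds on every
birationally super-rigid $X$ by \cite[Theorem~1.26]{ChSh08}.
\end{remark}

The number $4$ in condition (A) is optimal.

\begin{example}
\label{example:codimension-three}
Let $X$ be given by $w^{2}=g^{2}-ab$, where $g$, $a$, $b$ are general
forms of degree $n$. Then $F$ has transversal nodes along a subvariety of
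codimension $3$, and $(\PP^{n},F)$ is log canonical. The fibers of the
function $\lambda=(w-g)/a$ are birational to the hypersurfaces
$\lambda^{2}a+2\lambda g+b=0$ of degree $n$ in $\PP^{n}$. So $X$ is not
birationally super-rigid.
\end{example}

The sum in condition (B) cannot be extended by one more term.

\begin{example}
\label{example:two-sections}
Let $F$ be given by
$$
x_{0}^{4}g_{n-2}^{2}+x_{0}^{3}g_{2n-3}+x_{0}^{2}g_{2n-2}+x_{0}g_{2n-1}+g_{2n}=0,
$$
where $g_{i}$ is a general form of degree $i$ in $x_{1},\ldots,x_{n}$.
Its only singular point is $O=(1:0:\cdots:0)$. On the blow up of $O$, the
proper transform of $F$ has only transversal nodes. Hence
$v(F)\le A(v)+(n-3)v(O)$ for every $v$ with center $O$.

The projection from $O$ induces an elliptic fibration on $X$ with two
sections, which the covering involution interchanges. The fiberwise
reflection in one of them is a birational involution of $X$. It is not
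biregular, because no non-trivial projective transformation preserves $F$
and all lines through $O$.
\end{example}

Theorem~\ref{theorem:main} gives a sufficient condition, not a criterion.
For ordinary singular points the same method gives a criterion.

\begin{theorem}
\label{theorem:ordinary}
Suppose that the projectivized tangent cone to $F$ at each of its
singular points is smooth. Then $X$ is birationally super-rigid if and
only if all these points have multiplicity at most $2n-3$.
\end{theorem}

In \cite{Ch08} the elliptic fibrations and the canonical Fano models of
$X$ are also determined. We do this for every admissible $F$, and for
fibers of any dimension.

\begin{theorem}
\label{theorem:second}
Suppose that $F$ is admissible. Let $\psi:X\dashrightarrow Y$ be a
dominant rational map with $0<\dim(Y)<n$ whose general fiber is
irreducible and has Kodaira dimension zero. Then
$\psi=\gamma\circ\beta\circ\pi$, where $\beta$ is the projection from a
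linear subspace of $\PP^{n}$ and $\gamma$ is birational.
\end{theorem}

Counting branch points on the lines through a point, we get the
following.

\begin{corollary}
\label{corollary:elliptic}
If $F$ is admissible, then up to birational equivalence the elliptic
fibrations on $X$ are exactly those induced by the projections from the
points of multiplicity $2n-4$ on $F$.
\end{corollary}

\begin{theorem}
\label{theorem:third}
If $F$ is admissible, then every birational map from $X$ to a Fano
variety with canonical singularities is an isomorphism.
\end{theorem}

The proofs use no resolution of $X$. We project $\PP^{n}$ from a general
point and regard $X$ as a hyperelliptic curve over a discretely valued
field. A movable linear system defines a function on the dual graph of a
model of this curve. The energy of this function is bounded by the
self-intersection of the system. Its invariant part is controlled by the
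distance to the root of the graph. Its anti-invariant part is controlled
by the distance to a vertex where the two sheets merge, and the log
discrepancy of $(\PP^{n},F)$ drops by at least this distance on the way
there.

Projecting the self-intersection of a linear system is an idea used in
\cite{Pu02} and \cite{dFEM03}. The view of vertical intersection numbers
as an energy on the dual graph comes from \cite{ChRu93} and \cite{Zh93}.

\section{Preliminary results.}
\label{section:preliminaries}

We use the terminology of \cite{KoMo98}. A movable boundary on a variety
$V$ is an expression $M=\frac{1}{m}\mathcal{M}$, where $\mathcal{M}$ is a
linear system without fixed components. We put $v(M)=v(D)/m$ and
$M^{2}=D_{1}\cdot D_{2}/m^{2}$, where $D$, $D_{1}$, $D_{2}$ are general
members of $\mathcal{M}$. We write $A_{V}$ for the log discrepancy on
$V$. The pair $(V,M)$ is canonical if
$A_{V}(E)-\mathrm{ord}_{E}(M)\ge 1$ for every exceptional divisor $E$
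over $V$. We call $E$ crepant if equality holds.

\begin{theorem}
\label{theorem:Noether-Fano}
Let $V$ be a terminal Fano variety whose class group is generated by the
Cartier divisor $K_{V}$. Suppose that $(V,M)$ is canonical for every
movable boundary $M\sim_{\QQ}-K_{V}$. Then $V$ is birationally
super-rigid. If, in addition, $V$ has a non-biregular birational map to a
Fano variety with canonical singularities, then some such $M$ has a
crepant divisor and is given by a linear system defining a birational
map.
\end{theorem}

\begin{proof}
These are forms of the Noether--Fano inequality. See \cite{Co95},
\cite{Pu00}, \cite{Ch00} and \cite[\S 2]{Ch08}.
\end{proof}

\begin{theorem}
\label{theorem:4n2}
Let $M$ be a movable boundary on $V$, and let $E$ be a divisor over $V$
whose center $Z$ has codimension at least $3$ and does not lie in
$\Sing(V)$. If $A_{V}(E)-\mathrm{ord}_{E}(M)\le 1$, then
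$\mult_{Z}(M^{2})\ge 4$.
\end{theorem}

\begin{proof}
See \cite{IsMa71}, \cite{Pu00} and \cite{Co00}.
\end{proof}

\begin{lemma}
\label{lemma:flag}
Let $v$ be a divisorial valuation of $\PP^{n}$ with center $Z$, and let
$x_{1},\ldots,x_{c}$ be a regular system of parameters at $Z$. Let
$\Delta$ be an effective $\QQ$-divisor with $\mult_{Z}(\Delta)\le 1$.
Then
$$
A(v)\ge v(\Delta)+\sum_{j=2}^{c}\min\{v(x_{1}),\ldots,v(x_{j})\}.
$$
\end{lemma}

\begin{proof}
We work at the generic point of $Z$. For $j=c,\ldots,2$ in turn, let
$H_{j}$ be the divisor of a general linear combination of
$x_{1},\ldots,x_{j}$. These $j$ functions form a regular system of
parameters on $H_{c}\cap\cdots\cap H_{j+1}$. So the further restriction
to $H_{j}$ does not change the multiplicity of $\Delta$.

Hence $\Delta$ has coefficient at most $1$ on the regular curve
$H_{c}\cap\cdots\cap H_{2}$. By inversion of adjunction \cite{Ka07}, the
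divisor $\Delta+H_{2}+\cdots+H_{c}$ is log canonical, which gives the
inequality.
\end{proof}

Let $K=\CC(y_{1},\ldots,y_{n-1})$. Let $u$ be a divisorial valuation of
$K$ that has a center on $\mathbb{A}^{n-1}$, and fix an extension of $u$
to $\bar K$. For $\gamma\in\bar K$ with $u(\gamma)\ge 0$ and a rational
number $r\ge 0$, define a valuation of $\bar K(x)$ by
$$
v_{\gamma,r}\Big(\sum a_{i}(x-\gamma)^{i}\Big)=\min\{u(a_{i})+ir\}.
$$

\begin{lemma}
\label{lemma:discs}
The restriction of $v_{\gamma,r}$ to $K(x)=\CC(\PP^{n})$ is divisorial,
and its log discrepancy is $A(u)+r$. Conversely, let $v$ be a valuation
of $\bar K(x)$ that extends $u$, is divisorial on $K(x)$, and satisfies
$v(x)\ge 0$. Then $v=v_{\gamma,r}$ for some $\gamma$ and $r$.
\end{lemma}

\begin{proof}
Choose a smooth variety generically finite over $\mathbb{A}^{n-1}$ on
which $\gamma$ is regular and $u=\delta\,\mathrm{ord}_{G}$ for a prime
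divisor $G=\{\tau=0\}$. Let $a$ be the order of
$dy_{1}\wedge\cdots\wedge dy_{n-1}$ along $G$. Log discrepancies may be
computed after a generically finite pull back (see the proof of
\cite[Proposition~5.20]{KoMo98}), so $A(u)=\delta(a+1)$. The valuation
$v_{\gamma,r}$ is monomial in $\tau$ and $x-\gamma$ with weights $\delta$
and $r$. So it is divisorial, and its log discrepancy is
$\delta(a+1)+r$.

For the converse, the residue field of $v$ is transcendental over that of
$u$, and both valuations have value group $\QQ$. Every non-zero element
of $\bar K(x)$ is a constant times a product of powers of elements
$(x-\gamma)/b$ of value zero, with $\gamma,b\in\bar K$. So one of these
elements has transcendental residue. This means that $v=v_{\gamma,r}$
with $r=u(b)$. Finally, $\min\{r,u(\gamma)\}=v(x)\ge 0$.
\end{proof}

For the rest of this section, $R\supset\CC$ is a discrete valuation ring
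with algebraically closed residue field, valuation $u$ and uniformizer
$\tau$, where $u(\tau)=1$. A disc is a set
$[\gamma,r]=\gamma+\tau^{r}R$, where $\gamma\in R$ and $r\ge 0$ is an
integer. It determines a valuation $v_{\gamma,r}$ by the formula above.
The discs are the vertices of a tree with root $[0,0]$, in which
$[\gamma,r+1]$ is joined to $[\gamma,r]$.

Let $f\in R[x]$ be a monic polynomial of even degree whose roots are
distinct and lie in $R$. Let $\mathcal{C}_{0}\to\PP^{1}_{R}$ be the
double cover given by $w^{2}=f$. It is a normal surface, because its
generic fiber is smooth and its closed fiber is reduced.

We say that $[\gamma,r]$ is split if $v_{\gamma,r}$ has two extensions to
the function field of $\mathcal{C}_{0}$. In that case the reduction of
$f(\gamma+\tau^{r}T)/\tau^{v_{\gamma,r}(f)}$ modulo $\tau$ is a square.
Hence each disc $[\gamma',r+1]\subset[\gamma,r]$ contains an even number
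of roots of $f$. In particular, a disc containing exactly one root is not
split.

\begin{lemma}
\label{lemma:walk}
Let $[\alpha,\rho]\subset[a,\lambda]$ be discs, and suppose that
$[a,\lambda]$ contains a root of $f$. Then there is a non-split disc
$[\alpha',\rho']\subset[a,\lambda]$ such that
$$
\rho'-v_{\alpha',\rho'}(f)\le\rho-v_{\alpha,\rho}(f)-d,
$$
where $d$ is the distance between $[\alpha,\rho]$ and $[\alpha',\rho']$
in the tree.
\end{lemma}

\begin{proof}
We have $v_{\gamma,r}(f)=\sum\min\{r,u(\beta-\gamma)\}$, where $\beta$
runs over the roots of $f$. Put $h[\gamma,r]=r-v_{\gamma,r}(f)$. We walk
along the tree, starting at $[\alpha,\rho]$. Suppose that the current
disc $[\gamma,r]$ is split.

If it contains no root, we move to $[\gamma,r-1]$. This disc still lies
in $[a,\lambda]$, and $h$ drops by $1$. If it contains a root $\beta$, we
move to $[\beta,r+1]$. This disc contains an even number $k\ge 2$ of
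roots, and $h$ drops by $k-1\ge 1$.

After a step of the second kind all further steps are of the second kind.
The roots are distinct, so the walk reaches a non-split disc.
\end{proof}

Now consider a pencil of Cartier divisors on $\mathcal{C}_{0}$ whose base
scheme has finite length $e$. For a disc $P$, let $\varphi^{+}(P)$ and
$\varphi^{-}(P)$ be the values on a general member of the pencil of the
two extensions of its valuation. If $P$ is not split, the extensions
coincide. Put
$$
s(P)=\frac{\varphi^{+}(P)+\varphi^{-}(P)}{2},\qquad
t(P)=\frac{|\varphi^{+}(P)-\varphi^{-}(P)|}{2}.
$$

\begin{proposition}
\label{proposition:energy}
Let $P=[\alpha,\rho]$ with $\rho>0$, and suppose that some non-split disc
lies at distance $d$ from $P$. Then
$$
\frac{s(P)^{2}}{\rho}+\frac{t(P)^{2}}{d}\le\frac{e}{2}.
$$
If $d=0$, then $t(P)=0$ and the second term is omitted.
\end{proposition}

\begin{proof}
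Take a finite subtree containing the root and both given discs. Blow up
$\PP^{1}_{R}$ repeatedly at smooth points of the closed fiber to get a
regular surface $\mathcal{P}$ whose closed fiber is a reduced nodal curve
with this dual graph. We identify each disc with the corresponding
component.

Let $\varpi:\mathcal{C}\to\mathcal{P}$ be the normalization in the
function field of $\mathcal{C}_{0}$. It has a birational morphism to
$\mathcal{C}_{0}$. We use Mumford's intersection numbers on
$\mathcal{C}$. For a split disc $Q$, the divisor $\varpi^{*}Q$ is a sum
of two prime divisors. For a non-split disc $Q$, we treat $\varpi^{*}Q$
as a single divisor. This gives divisors $C_{i}$ whose sum is the closed
fiber of $\mathcal{C}$.

Two general members of the pencil pull back to $G_{1}+\Phi$ and
$G_{2}+\Phi$. Here $G_{1}$ and $G_{2}$ are horizontal and have no common
component, and $\Phi=\sum\varphi_{i}C_{i}$, where the $\varphi_{i}$ are
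the numbers $\varphi^{\pm}(Q)$. These numbers vanish at the root, because
the base scheme is finite. So $\Phi$ is exceptional over
$\mathcal{C}_{0}$, and
$$
e=G_{1}\cdot G_{2}-\Phi^{2}\ge-\Phi^{2}
=\sum_{i<j}(\varphi_{i}-\varphi_{j})^{2}\,C_{i}\cdot C_{j}.
$$
The last equality holds because $\sum_{i}C_{i}\cdot C_{j}=0$ for every
$j$.

Consider an edge $QQ'$, and the pairs $C_{i}$, $C_{j}$ lying over $Q$ and
$Q'$ respectively. The numbers $C_{i}\cdot C_{j}$ are non-negative, they
are invariant under the covering involution, and their sum is
$\varpi^{*}Q\cdot\varpi^{*}Q'=2$. We have
$$
\varphi_{i}-\varphi_{j}=s(Q)-s(Q')+\delta_{ij},\qquad
\delta_{ij}=\pm t(Q)\pm t(Q'),
$$
and the involution changes the sign of $\delta_{ij}$. So the mixed terms
cancel in the sum over these pairs. Since
$|\delta_{ij}|\ge|t(Q)-t(Q')|$, we obtain
$$
\frac{e}{2}\ge\sum_{QQ'}\big(s(Q)-s(Q')\big)^{2}+
\sum_{QQ'}\big(t(Q)-t(Q')\big)^{2},
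$$
where both sums run over all edges of the subtree.

The function $s$ vanishes at the root, which is $\rho$ edges away from
$P$. The function $t$ vanishes at a disc that is $d$ edges away from $P$.
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The proof of Theorem~\ref{theorem:main}.}
\label{section:main}

Suppose that $F$ is admissible. Let $\sigma$ be the covering involution
of $X$. We denote a divisorial valuation of $X$ and its restriction to
$\CC(\PP^{n})$ by the same letter. Since
$K_{X}=\pi^{*}(K_{\PP^{n}}+\frac{1}{2}F)$, we have
\begin{equation}
\label{equation:Hurwitz}
2A_{X}(v)=2A(v)-v(F).
\end{equation}

\begin{lemma}
\label{lemma:factoriality}
The variety $X$ is terminal, and $\mathrm{Cl}(X)$ is generated by $H$.
\end{lemma}

\begin{proof}
The weighted affine cone over $X$ is a hypersurface that is regular in
codimension $3$ by (A). Its local ring at the vertex is factorial by
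Grothendieck's theorem (see \cite{CaLy94}). So its graded coordinate ring
is factorial, and $\mathrm{Cl}(X)=\mathbb{Z}H$.

Let $v=\mathrm{ord}_{E}$ for a divisor $E$ whose center lies in
$\Sing(X)=\pi^{-1}(\Sing(F))$. Then \eqref{equation:Hurwitz} and (B) give
$$
2A_{X}(v)\ge w_{1}(v)+w_{2}(v)+w_{c-1}(v)+w_{c}(v)\ge 4.
$$
Hence $X$ is terminal.
\end{proof}

Let $\mathcal{M}\subset|mH|$ be a linear system without fixed components,
and put $M=\frac{1}{m}\mathcal{M}$. Let $E$ be an exceptional divisor
over $X$, and put $v=\mathrm{ord}_{E}$. By
Theorem~\ref{theorem:Noether-Fano}, it is enough to prove that
$A_{X}(v)-v(M)\ge 1$. Let $Z_{X}$ be the center of $E$ on $X$, let
$Z=\pi(Z_{X})$, and let $c$ be the codimension of $Z$.

\begin{lemma}
\label{lemma:codimension-two}
If $c=2$, then $\mult_{Z_{X}}(M)\le 1$. Consequently
$A_{X}(v)-v(M)\ge 1$, and equality implies $\mult_{Z_{X}}(M)=1$.
\end{lemma}

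\begin{proof}
Let $V$ be the preimage of a general $\PP^{3}\subset\PP^{n}$. By (A), it
is a double cover branched over a smooth surface $S$. The curve
$C=Z_{X}\cap V$ contains a point $\hat O$ lying over a point $O\in S$.

Let $D$ be a general member of $\mathcal{M}$, and let $L$ be a general
line through $O$ in the tangent plane to $S$. The curve
$\hat L=\pi^{-1}(L)$ is singular at $\hat O$. It has no component in $D$,
because $\mathcal{M}|_{V}$ has no fixed components. Hence
$$
2m=D\cdot\hat L\ge 2\,\mult_{\hat O}(D)\ge 2m\,\mult_{Z_{X}}(M).
$$
The remaining claims follow because $X$ is smooth at the generic point of
$Z_{X}$.
\end{proof}

\begin{lemma}
\label{lemma:smooth-centers}
If $c\ge 3$ and $Z\not\subset\Sing(F)$, then $A_{X}(v)-v(M)>1$.
\end{lemma}

\begin{proof}
Otherwise $\mult_{Z_{X}}(M^{2})\ge 4$ by Theorem~\ref{theorem:4n2}.
Intersecting $M^{2}$ with $n-2$ general members of $|H|$ through a
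general point of $Z_{X}$, we get $2\ge 4$.
\end{proof}

From now on we assume that $Z\subset\Sing(F)$. Fix general members
$D_{1}$ and $D_{2}$ of $\mathcal{M}$, and put
$$
s=\frac{v(D_{1})+v(\sigma D_{1})}{2m},\qquad
t=\frac{|v(D_{1})-v(\sigma D_{1})|}{2m}.
$$
Then $v(M)\le s+t$.

Choose a general point $q\in\PP^{n}$. In particular,
$q\notin F\cup\pi(D_{1})$, and the line joining $q$ to a general point of
$Z$ meets $F$ at that point with multiplicity $\mult_{Z}(F)$. Let
$p:\PP^{n}\dashrightarrow\PP^{n-1}$ be the projection from $q$. Then
$$
\Gamma=\frac{1}{2m^{2}}\,p_{*}\pi_{*}(D_{1}\cdot D_{2})
$$
is an effective $\QQ$-divisor of degree $1$ on $\PP^{n-1}$.

Choose affine coordinates $y_{1},\ldots,y_{n-1},x$ on a chart meeting $Z$
so that $p$ forgets $x$. Then $X$ is given by $w^{2}=f$, where $f$ is
monic of degree $2n$ in $x$ and has distinct roots. Let $u$ be the
restriction of $v$ to $K=\CC(y_{1},\ldots,y_{n-1})$. Its center is
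$p(Z)$. So it is non-trivial, and therefore divisorial (see
\cite[Lemma~4.1]{BHJ17}).

Extend $v$ to an algebraic closure of $\CC(X)$. By
Lemma~\ref{lemma:discs}, its restriction to $\bar K(x)$ has the form
$v_{\alpha,\rho}$, and
$$
A(v)=A(u)+\rho.
$$
Since $Z\to p(Z)$ is finite, the residue of $x$ is algebraic over the
residue field of $u$. Hence $\rho>0$.

Take a finite extension of $K$ that contains $\alpha$, the roots of $f$
and an element of value $\rho$. Let $R\subset\bar K$ be the strict
henselization of its valuation ring, and let $\tau$ be a uniformizer.
Lemma~\ref{lemma:walk} and Proposition~\ref{proposition:energy} apply to
the valuation $u/u(\tau)$. They are homogeneous, so we keep the original
normalization of $u$ and give each edge of the tree the length $u(\tau)$.

\begin{lemma}
\label{lemma:energy}
If some non-split disc lies at distance $d$ from $[\alpha,\rho]$, then
$$
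\frac{s^{2}}{\rho}+\frac{t^{2}}{d}\le u(\Gamma).
$$
If $d=0$, then $t=0$ and the second term is omitted.
\end{lemma}

\begin{proof}
The scheme $D_{1}\cap D_{2}$ is Cohen--Macaulay of dimension $n-2$ and is
finite over $\PP^{n-1}$. So the direct image of its structure sheaf is
locally the cokernel of a square matrix, and the determinant of this
matrix defines $2m^{2}\Gamma$. Therefore the pull back to
$\mathcal{C}_{0}$ of the pencil spanned by $D_{1}$ and $D_{2}$ has a base
scheme of length $2m^{2}u(\Gamma)/u(\tau)$.

The extensions of $v_{\alpha,\rho}$ are $v$ and its conjugate under
$\sigma$. Their values on a general member of this pencil are $v(D_{1})$
and $v(\sigma D_{1})$. Now apply Proposition~\ref{proposition:energy}.
\end{proof}

\begin{lemma}
\label{lemma:new-valuation}
There is a non-split disc $[\alpha',\rho']$, at some distance $d$ from
$[\alpha,\rho]$, such that the valuation $v'=v_{\alpha',\rho'}$ of
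$\PP^{n}$ has center $Z$ and satisfies
$$
v'(Z)\ge v(Z),\qquad A(v')-v'(F)\le A(v)-v(F)-d.
$$
\end{lemma}

\begin{proof}
Put $\lambda=v(Z)$ and $k=\mult_{Z}(F)$. The map $Z\to p(Z)$ is
generically \'etale. So the maximal ideal $\mathfrak{m}$ at $Z$ is
generated by functions $z_{1},\ldots,z_{c-1}\in K$ and a polynomial $\xi$
such that $\partial\xi/\partial x\notin\mathfrak{m}$. We have
$u(z_{i})\ge\lambda$.

By Hensel's lemma, $\xi=(x-a)\eta$ in $R[x]$, where $a\equiv\alpha$
modulo $\tau$ and $\eta(\alpha)$ is a unit. Let $\gamma\equiv\alpha$
modulo $\tau$ and $r>0$. Then $v_{\gamma,r}$ has center $Z$ and
$$
v_{\gamma,r}(\xi)=\min\{r,u(\gamma-a)\}.
$$
So $v_{\gamma,r}(Z)\ge\lambda$ if and only if
$[\gamma,r]\subset[a,\lambda]$. In particular,
$[\alpha,\rho]\subset[a,\lambda]$.

Since $Z\subset F$, some root $\beta$ of $f$ is congruent to $\alpha$
modulo $\tau$. By the choice of $q$, we have
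$$
f\in\varepsilon\xi^{k}+(z_{1},\ldots,z_{c-1})\,\mathfrak{m}^{k-1}
$$
for a unit $\varepsilon$. Substituting $x=\beta$ gives
$u(\xi(\beta))\ge\lambda$, that is, $\beta\in[a,\lambda]$. The claim now
follows from Lemmas~\ref{lemma:walk} and \ref{lemma:discs}.
\end{proof}

We fix such $v'$ and $d$, and write $w_{j}'=w_{j}(v')$.

\begin{lemma}
\label{lemma:base}
The inequality $A(u)-u(\Gamma)\ge w_{3}'+\cdots+w_{c}'$ holds.
\end{lemma}

\begin{proof}
Let $x_{1},\ldots,x_{c}$ be polynomials that form a regular system of
parameters at $Z$ with $v'(x_{j})=w_{j}'$. Put $r=\min\{\rho',w_{2}'\}$
and $v''=v_{\alpha',r}$. The center of $v''$ is $Z$. We claim that
$$
\min\{v''(x_{1}),\ldots,v''(x_{j})\}\ge w_{j}'\quad\text{for all } j\ge 2.
$$
If $r=\rho'$, then $v''=v'$ and this is clear. If $r=w_{2}'$, expand
$x_{i}$ in powers of $x-\alpha'$. All coefficients have non-negative
value, and the constant term has value at least $w_{i}'$. So
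$v''(x_{i})\ge\min\{w_{2}',w_{i}'\}$, which proves the claim.

The cone $p^{*}\Gamma$ has degree $1$, so its multiplicity along $Z$ is
at most $1$. Lemma~\ref{lemma:flag} applied to $v''$ gives
$$
A(u)+r\ge u(\Gamma)+w_{2}'+\cdots+w_{c}'.
$$
It remains to note that $r\le w_{2}'$.
\end{proof}

Since $2s\le\rho+s^{2}/\rho$ and $2t\le d+t^{2}/d$,
Lemma~\ref{lemma:energy} gives
$$
2v(M)\le 2s+2t\le\rho+d+u(\Gamma),
$$
and equality throughout requires $s=\rho$. Combining this with
\eqref{equation:Hurwitz} and Lemmas~\ref{lemma:new-valuation} and
\ref{lemma:base}, we get
\begin{equation}
\label{equation:main}
\begin{split}
2\big(A_{X}(v)-v(M)\big)
&\ge\big(A(v)-v(F)-d\big)+\big(A(u)-u(\Gamma)\big)\\
&\ge A(v')-v'(F)+w_{3}'+\cdots+w_{c}'.
\end{split}
\end{equation}
Condition (B) has not been used in the proof of this inequality.

\begin{lemma}
\label{lemma:singular-centers}
If $Z\subset\Sing(F)$, then $A_{X}(v)-v(M)\ge 1$. If equality holds, then
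$s=\rho$ for every general point $q$.
\end{lemma}

\begin{proof}
Apply (B) to $v'$. The right hand side of \eqref{equation:main} is then
at least $w_{c-1}'+w_{c}'\ge 2v'(Z)\ge 2v(Z)\ge 2$.
\end{proof}

Lemmas~\ref{lemma:codimension-two}, \ref{lemma:smooth-centers} and
\ref{lemma:singular-centers} show that $(X,M)$ is canonical. This proves
Theorem~\ref{theorem:main}.

\section{The proof of Theorem~\ref{theorem:ordinary}.}
\label{section:ordinary}

Suppose first that $F$ has a point of multiplicity at least $2n-2$. The
components of the preimage of a general line through it are rational
curves. They form a fibration, so $X$ is not birationally super-rigid.

Now suppose that all multiplicities are at most $2n-3$. Condition (A)
holds, and by Example~\ref{example:strata} condition (B) holds at the
points of multiplicity at most $2n-4$. In Section~\ref{section:main},
condition (B) was used only at the center of the valuation under
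consideration. So it is enough to treat $v=\mathrm{ord}_{E}$ when $Z=O$
is a point of multiplicity $k=2n-3$. We keep the notation of that
section.

Let $G$ be the exceptional divisor of the blow up of $O$, let $\tilde F$
be the proper transform of $F$, and put $S=G\cap\tilde F$. The divisor
$G+\tilde F$ has simple normal crossings near $G$. For every divisorial
valuation $v_{0}$ of $\PP^{n}$ with center $O$,
\begin{equation}
\label{equation:ordinary}
A(v_{0})-v_{0}(F)=\theta(v_{0})+(3-n)v_{0}(O),
\end{equation}
where $\theta(v_{0})\ge 0$ is the log discrepancy with respect to
$G+\tilde F$. Together with \eqref{equation:Hurwitz} this gives
$2A_{X}(v)\ge 3$, so $X$ is terminal.

Put $a=A_{X}(v)-1$, and suppose that $v(M)>a$. By \eqref{equation:main}
and \eqref{equation:ordinary} we have $2>v'(O)\ge v(O)$. Hence $v(O)=1$.
The number $v(F)=2v(w)$ is even and $k$ is odd. So $v(F)>k$, and the
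center of $v$ on the blow up lies in $S$.

\begin{lemma}
\label{lemma:one-root}
There is an even integer $r$ with $2\le r\le\rho$ such that $v(F)=k-1+r$
and the disc $[\alpha,r]$ is not split.
\end{lemma}

\begin{proof}
Put $O$ at the origin. Since $q$ is general, we may assume that
$u(y_{1})=1$. Let $f_{k}$ be the leading form of $f$ at $O$. The
polynomial $f(y,y_{1}T)/y_{1}^{k}\in R[T]$ reduces to $f_{k}(\bar y,T)$,
where $\bar y_{i}$ is the residue of $y_{i}/y_{1}$. This reduction has
degree $k$, because $q$ is general.

Since $v(F)>k$, the residue of $x/y_{1}$ is one of its roots, and so
$\rho>1$. This root corresponds to the generic point of the center of $v$
on $G$. It is a simple root, because $S$ is smooth and $q$ is general.

Hence exactly one root $\beta$ of $f$ has $u(\beta-\alpha)>1$, and $k-1$
roots $\beta'$ have $u(\beta'-\alpha)=1$. The remaining roots are units,
because $f(0,x)$ vanishes to order $k$ at zero. So $v(F)=k-1+r$, where
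$r=\min\{\rho,u(\beta-\alpha)\}>1$. The number $r$ is an even integer,
because $v(F)$ and $k-1$ are. Finally, $\beta$ is the only root in
$[\alpha,r]$.
\end{proof}

Put $b=A(u)-n+2$ and $l=2\rho-r$. The valuation $u$ has value group
$\mathbb{Z}$ on $K$ and is centered at a point, so $b$ is a positive
integer. By \eqref{equation:Hurwitz} and Lemma~\ref{lemma:one-root},
$$
2a=2b+l-2.
$$
So $l$ is an even integer, and $l\ge\rho\ge r\ge 2$.

Lemma~\ref{lemma:base} gives $u(\Gamma)\le b$. Lemma~\ref{lemma:energy}
applied to the disc $[\alpha,r]$, which lies at distance $\rho-r$, then
gives
$$
v(M)^{2}\le(s+t)^{2}\le bl.
$$
If $b\ge 2$, then $v(M)\le(b+l)/2\le a$. If $b=1$ and $l\ge 4$, then
$v(M)\le\sqrt{l}\le a$. Both cases contradict our assumption.

Therefore $b=1$ and $l=\rho=r=2$. Then $a=1$, $t=0$, $A(v)=n+1$ and
$v(F)=2n-2$. By \eqref{equation:ordinary} we have $\theta(v)=0$, and
$v(G)=v(\tilde F)=1$. So $v$ restricts to the order of vanishing along
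$S$.

Let $N=\pi_{*}D_{1}$, and let $\tilde N$ be its proper transform. The
lines through $O$ with directions in $S$ sweep out a hypersurface. It is
not contained in $N$, because $\mathcal{M}$ has no fixed components.
Intersecting $N$ with a general such line gives
$$
2m\ge\mult_{O}(N)+\mult_{S}(\tilde N)=v(N)=2ms.
$$
So $v(M)=s\le 1=a$, which is a contradiction. Hence $(X,M)$ is canonical,
and Theorem~\ref{theorem:ordinary} follows from
Theorem~\ref{theorem:Noether-Fano}.

\section{The proof of Theorems~\ref{theorem:second} and
\ref{theorem:third}.}
\label{section:second}

Suppose again that $F$ is admissible. Let $M=\frac{1}{m}\mathcal{M}$ be
as in Section~\ref{section:main}. We know that $(X,M)$ is canonical, and
we now study its crepant divisors. The vertex of a hypersurface is the
set of points where its multiplicity equals its degree. It is a linear
subspace, possibly empty.

\begin{lemma}
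\label{lemma:crepant-two}
If a crepant divisor has a center $Z_{X}$ of codimension $2$, then
$\mathcal{M}$ is composed with a pencil in $|H|$.
\end{lemma}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lemma:codimension-two}. We
have $\mult_{Z_{X}}(M)=1$, and so $H\cdot C\le 2$.

Suppose that $\pi(C)$ is not a line. Then it is a smooth conic isomorphic
to $C$. Since $K_{V}\sim(n-4)H$, the normal bundle of $C$ has degree
$6-2n$. Let $B$ be the exceptional divisor of the blow up of $C$. For
every $j$,
$$
(H-B)^{2}\cdot(jH-B)=2-2n<0.
$$
This is impossible, because the proper transform of $\mathcal{M}|_{V}$
lies in $|m(H-B)|$ and has no fixed components, while $jH-B$ is ample for
$j\gg 0$.

So $\ell=\pi(C)$ is a line. Let $\Pi\subset\PP^{3}$ be a general plane
containing $\ell$. We claim that $\pi(D)\cap\Pi=\ell$.

Suppose first that $\ell\not\subset S$. Then $W=\pi^{-1}(\Pi)$ is a
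smooth surface, and $D|_{W}-mC$ is effective. If $\pi^{-1}(\ell)=C$, this
divisor has degree zero, so it vanishes. Otherwise $\pi^{-1}(\ell)=C+C'$,
and $C'^{2}=1-n<0$ by adjunction. Then $D|_{W}-mC\sim mC'$ implies
$D|_{W}=mC+mC'$.

Now suppose that $\ell\subset S$. Then $\Pi$ is tangent to $S$ at $2n-1$
distinct points of $\ell$. If $O$ is one of them, the inequalities in the
proof of Lemma~\ref{lemma:codimension-two} are equalities. So a general
line in $\Pi$ through $O$ meets $\pi(D)$ only at $O$. Thus
$\pi(D)\cap\Pi$ is a union of lines through $O$. Using two such points,
we get the claim.

It follows that $\pi(D)\cap\PP^{3}$ is a union of planes through $\ell$.
Since $\PP^{3}$ is general, $Z$ is a linear subspace and $\pi(D)$ is a
union of hyperplanes through $Z$.
\end{proof}

\begin{lemma}
\label{lemma:crepant-singular}
Suppose that $(X,M)$ has a crepant divisor, and that $\mathcal{M}$ is not
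composed with a pencil in $|H|$. Then
$\mathcal{M}=\pi^{*}\mathcal{M}_{0}$, and the intersection $\Lambda$ of
the vertices of the members of $\mathcal{M}_{0}$ is not empty. Moreover,
$\mathrm{ord}_{E}(\Pi)\ge\mathrm{ord}_{E}(M)$ for every crepant divisor
$E$ and every hyperplane $\Pi\supset\Lambda$.
\end{lemma}

\begin{proof}
Let $v=\mathrm{ord}_{E}$ for a crepant divisor $E$. By
Lemmas~\ref{lemma:smooth-centers} and \ref{lemma:crepant-two}, we have
$Z\subset\Sing(F)$. So $s=\rho$ by Lemma~\ref{lemma:singular-centers}.

The hypersurface $N=\pi_{*}D_{1}$ has an equation
$h=\prod_{i=1}^{2m}(x-\gamma_{i})$ with $\gamma_{i}\in\bar K$. We have
$v(h)=2ms=2m\rho$ and $v(x-\gamma_{i})\le\rho$. Hence
$v(x-\gamma_{i})=s$ for all $i$. The derivative
$\partial^{2m-1}h/\partial x^{2m-1}$ is proportional to
$\sum(x-\gamma_{i})$, so its value is at least $s$.

This derivative defines the polar hyperplane of $q$ with respect to $N$.
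As $q$ varies, these polars span all partial derivatives of order $2m-1$
of the homogeneous equation of $N$. In turn, these derivatives span the
linear forms that vanish on the vertex of $N$. The number $s$ does not
depend on $q$. Therefore $v(\Pi)\ge s>0$ for every hyperplane $\Pi$
containing the vertex of $N$. In particular, the vertex contains $Z$.

Fix a point $O\in Z$. By semicontinuity, $O$ lies in the vertex of
$\pi_{*}D$ for every $D\in\mathcal{M}$. Let $P\in X$ be a general point,
and let $L$ be the line through $O$ and $\pi(P)$. By (B) we have
$\mult_{O}(F)\le 2n-4$. So $L$ meets $F$ transversally at some point, and
$\pi^{-1}(L)$ is irreducible.

If $D\in\mathcal{M}$ contains $P$, then $\pi(D)$ contains $L$. Hence $D$
contains $\pi^{-1}(L)$, and in particular $\sigma(P)$. Thus the map given
by $\mathcal{M}$ factors through $\pi$, and
$\mathcal{M}=\pi^{*}\mathcal{M}_{0}$. It follows that $t=0$, $v(M)=s$ and
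$Z\subset\Lambda$. Finally, the linear forms vanishing on $\Lambda$ are
spanned by those vanishing on the vertices of general members of
$\mathcal{M}_{0}$.
\end{proof}

Let $\psi:X\dashrightarrow Y$ be as in Theorem~\ref{theorem:second}. Let
$\mathcal{M}$ be the proper transform of a very ample linear system on
$Y$. If $\mathcal{M}$ is composed with a pencil in $|H|$, then $\psi$ is
given by this pencil, because its general fiber is irreducible. So we
assume that this is not the case.

If $(X,M)$ has a crepant divisor, let $\Lambda$ be as in
Lemma~\ref{lemma:crepant-singular}. Otherwise put $\Lambda=\emptyset$.
Let $\mathcal{H}\subset|H|$ be the system of hyperplane sections through
$\Lambda$.

Take a resolution $W\to X$ on which the proper transforms $M_{W}$ and
$\mathcal{H}_{W}$ are free. Let $E_{i}$ be its exceptional divisors. Put
$a_{i}=A_{X}(E_{i})-1$, $\mu_{i}=\mathrm{ord}_{E_{i}}(M)$ and
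$\nu_{i}=\mathrm{ord}_{E_{i}}(\mathcal{H})$. For a rational number
$\varepsilon>0$ we have
$$
K_{W}+(1+\varepsilon)M_{W}\sim_{\QQ}\varepsilon\mathcal{H}_{W}+
\sum_{i}\big(a_{i}-\mu_{i}+\varepsilon(\nu_{i}-\mu_{i})\big)E_{i}.
$$
Here $a_{i}\ge\mu_{i}$ for all $i$. If $a_{i}=\mu_{i}$, then
$\nu_{i}\ge\mu_{i}$ by Lemma~\ref{lemma:crepant-singular}. So the last
sum is effective for small $\varepsilon$.

On a general fiber of $W\to Y$, the left hand side restricts to the
canonical class. The fiber has Kodaira dimension zero, so the map given
by $\mathcal{H}_{W}$ contracts it to a point. Hence
$\Lambda\ne\emptyset$, and $\beta\circ\pi$ factors through $\psi$, where
$\beta$ is the projection from $\Lambda$. Conversely, $\psi$ factors
through $\beta\circ\pi$ by Lemma~\ref{lemma:crepant-singular}. This
proves Theorem~\ref{theorem:second}.

Finally, Lemmas~\ref{lemma:crepant-two} and \ref{lemma:crepant-singular}
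show that $\mathcal{M}$ does not define a birational map when $(X,M)$ has
a crepant divisor. So Theorem~\ref{theorem:third} follows from
Theorem~\ref{theorem:Noether-Fano}.

\end{document}
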